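\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{microtype}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Prob{{\mathbf P}}
\def\Expec{{\mathbf E\,}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\trace}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of tail bounds for random Dyson series]{A short proof of the tail bounds for the Dyson series of random Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the tail bounds of Black, Drogin, and Hern\'andez for the Dyson series of a random Schr\"odinger operator on $\Z^d$ or $\R^d$, $d\geq 2$. The first term is estimated in a Schatten norm, directly in infinite volume and by one computation for both spaces. All higher terms then follow from Cauchy's estimate in the coupling constant. The argument needs no finite-rank approximation, no propagation or high-frequency estimates, and no induction on the order of the term.
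\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\[
i\partial_t\psi=H_0\psi+\lambda V\psi
\]
on $\Z^d$ or $\R^d$, with $H_0$ the Laplacian, $V$ a random potential, and $\lambda>0$ small. Black, Drogin, and Hern\'andez \cite{BDH25a} proved that, with high probability, every term of its Dyson series exhibits square-root cancellation in operator norm. It follows that the evolution stays close to the free one almost up to the kinetic time $\lambda^{-2}$, a fact that underlies their later work on quantum diffusion \cite{BDH25b}.

Our aim is to give a simpler proof of their theorem. As in \cite{BDH25a}, we bound the first term by the noncommutative Khintchine inequality and deduce the other bounds deterministically. Most of the work in each of these steps can be removed:
\begin{itemize}
\item The first term does not have to be approximated by a matrix. The trace of a high power of its variance is finite, and is controlled by the local dispersive estimate alone. A single moment bound then covers the lattice and the continuum, at all time scales.
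\item The higher terms do not have to be estimated one at a time. They are the Taylor coefficients of the propagator in the coupling constant, so it suffices to bound the propagator by $2$ on one time interval and one circle of complex couplings.
\end{itemize}
Section~\ref{sec:related} compares the two proofs in more detail.

\subsection{Model and main result}
Let $d\geq2$ and $R\geq1$. We consider $H=H_0+\lambda V$ with
\[
V=\sum_{n\in\Z^d,\ |n|\leq R}g_nV_n ,\qquad V_n(x)=V_0(x-n).
\]
On $\Z^d$ we set $(H_0\phi)(n)=\sum_{|n'-n|=1}\phi(n')$ and let $V_0$ be the indicator of the origin. On $\R^d$ we set $H_0=-\frac12\Delta$ and let $V_0\in L^\infty(\R^d)$ be real and supported in the unit ball $B_1$. The $g_n$ are independent. Either they are standard Gaussians, or they have mean zero and satisfy $|g_n|\leq1$.

Write $U_0(s)=e^{-isH_0}$ and $V(s)=U_0(-s)VU_0(s)$. The Dyson series is
\[
e^{-itH}=U_0(t)\sum_{j\geq0}(-i\lambda)^jT_j(t),\qquad
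T_j(t)=\int_{0\leq s_1\leq\dots\leq s_j\leq t}V(s_j)\cdots V(s_1)\diff\vec s,
\]
with $T_0=\Id$. For $t>0$ put
\[
\ell(t)=\begin{cases}1,&d>2,\\ \log(2+t),&d=2,\end{cases}
\qquad\qquad \sigma_d(t)=t\,\ell(t)\log(2+t).
\]

\begin{theorem}[{\cite[Theorem 1.1]{BDH25a}}]\label{thm:main}
On both $\Z^d$ and $\R^d$ there is a constant $C_0$, depending only on $d$ and $V_0$, such that for all $K>\sqrt{\log R}$
\begin{equation}\label{eq:main}
\Prob\Big(\|T_j(t)\|_\op\geq\big(C_0K^2\sigma_d(t)/j\big)^{j/2}\text{ for some }t>0,\ j\geq1\Big)\leq2e^{-K^2/2}.
\end{equation}
\end{theorem}

In \cite{BDH25a} the bound is displayed without $C_0$ and with $2e^{-cK^2}$ on the right, although the constant is present in the proof there and in its application. Rescaling $K$ in \eqref{eq:main} gives that display for $K>\sqrt{C_0\log R}$, with $c=1/(2C_0)$. It gives the display for all $K$ if $c$ may depend on $R$, since the right side can then be made larger than $1$ in the remaining range. For $c$ independent of $R$, the constant $C_0$ cannot be omitted; see Remark~\ref{rem:constant}.

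\subsection{Overview of the proof}
The first term is linear in the randomness:
\[
T_1(t)=\sum_{|n|\leq R}g_nA_n(t),\qquad A_n(t)=\int_0^tU_0(-s)V_nU_0(s)\diff s .
\]
We use the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP86,LPP91} in its trace form, in which the dimension does not appear. The appendix contains the short standard proof.

\begin{theorem}[Noncommutative Khintchine inequality]\label{thm:NCK}
Let $p\geq2$ be an integer and let the $g_n$ be as above. Let $A_n$ be finitely many self-adjoint operators on a separable Hilbert space, with $\trace A_n^{2p}<\infty$. Then
\[
\Expec\trace\Big[\Big(\sum_ng_nA_n\Big)^{2p}\Big]\leq(4p)^p\trace\Big[\Big(\sum_nA_n^2\Big)^p\Big].
\]
\end{theorem}

Up to unitary factors, $\sum_nA_n(t)^2$ is a time integral of operators $\sum_nV_nU_0(s)V_n$. These are essentially block diagonal, with one block for each site. The number of sites therefore plays the role of the dimension, even on $\R^d$, where the blocks have infinite rank.

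For the higher terms we study the generating function $W(t)=\sum_jz^jT_j(t)$ for complex $z$. If $\|T_1(s)\|_\op\lesssim\sqrt s$, a doubling inequality shows that $\|W(\tau)\|_\op\leq2$ for $|z|$ of order $(\tau\log(2+\tau))^{-1/2}$. Hence $\|W(j\tau)\|_\op\leq2^j$, and Cauchy's estimate bounds $T_j(j\tau)$. The choice $\tau=t/j$ produces the factor $j^{-j/2}$ in \eqref{eq:main}.

\subsection{Related work}\label{sec:related}
Square-root cancellation in operator norm for weak random potentials goes back to Schlag, Shubin, and Wolff \cite{SSW02} and to Bourgain \cite{Bou02}. Bourgain's entropy method was recently put in an abstract form in \cite{CMS26}, and the approach of \cite{BDH25a,BDH25b} was extended to block models in \cite{Fu26}.

The closest work is \cite{BDH25a} itself. From it we take the two-step plan and the reduction of the variance to local dispersion. We also take the use of high powers to bound $T_1$ at long times, and the halving of the time interval, applied there to $T_2$. That paper uses the Khintchine inequality for matrices, so it must first approximate $T_1(t)$ by an operator of finite rank. On $\Z^d$ this rests on finite speed of propagation. On $\R^d$ it takes a separate section and an appendix, with frequency and space cutoffs and a phase-space localizer built from the harmonic oscillator. The passage to $T_j$ expands it over the compositions of $j$ and uses an induction on $j$, with a further iteration over scales at each step. None of these constructions is needed here. The lecture notes \cite{Her25} give a simplified account on a finite discrete torus, where no approximation is required, and keep the same induction on $j$.

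The tools that replace these steps are known in other settings. Schatten bounds for time integrals of a potential along the free flow were proved by Frank, Lewin, Lieb, and Seiringer \cite{FLLS14}; we need only a much cruder estimate. Replacing the dimension by a trace is a familiar idea in matrix concentration \cite[Chapter 7]{Tro15}. Bounding higher iterated integrals by lower ones is the subject of Lyons' extension theorem \cite{Lyo98}. The doubling argument in Lemma~\ref{lem:T1toTj} is a quantitative case of the multiplicative sewing lemma of Feyel, de La Pradelle, and Mokobodzki \cite{FPM08}, who also use analyticity in a parameter, but estimate the coefficients by induction. None of these results is invoked below.

\subsection*{Outline of the paper}
Section~\ref{sec:T1} treats $T_1$. Section~\ref{sec:Tj} passes to $T_j$ and completes the proof of Theorem~\ref{thm:main}. Appendix~\ref{sec:NCK} proves Theorem~\ref{thm:NCK}. We do not revisit the spectral consequences or the time-periodic models of \cite{BDH25a}.

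\subsection*{Notation and conventions}
\begin{itemize}
\item Constants $C,C_1,C_2$ depend only on $d$ and $V_0$, and $C$ may change from line to line.
\item $N\leq(3R)^d$ is the number of $n\in\Z^d$ with $|n|\leq R$.
\item $\chi$ is the indicator of the origin on $\Z^d$ and of $B_1$ on $\R^d$. Thus $V_0=\chi V_0\chi$.
\item $\|A\|_p=(\trace|A|^p)^{1/p}$ is the Schatten norm; see \cite{Sim05}. It decreases in $p$, dominates $\|A\|_\op$, and obeys H\"older's inequality. For $q\leq p$ we have $\|A\|_p^p\leq\|A\|_\op^{p-q}\|A\|_q^q$.
\item Operator integrals are taken in the strong sense. The triangle inequality for $\|\cdot\|_p$, $p>1$, applies to them, because $\|A\|_p$ is the supremum of $|\trace(AF)|$ over finite-rank $F$ with $\|F\|_{p'}\leq1$.
\end{itemize}

\section{$T_1$ bounds on $\Z^d$ and $\R^d$}\label{sec:T1}

The probabilistic part of the proof is the following estimate.

\begin{proposition}\label{prop:T1}
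Let $K\geq1$ and $K>\sqrt{\log R}$. With probability at least $1-2e^{-K^2}$,
\begin{equation}\label{eq:T1}
\|T_1(t)\|_\op^2\leq CK^2\,t\min\{t,\ell(t)\}\qquad\text{for all }t>0.
\end{equation}
\end{proposition}

Besides unitarity and translation invariance, we need one property of the free evolution. Let $\kappa(s)=\min\{|s|^{-1/2},|s|^{-d/2}\}$, so that
\begin{equation}\label{eq:kappa}
\int_{-t}^t\kappa(s)\diff s\leq C\ell(t).
\end{equation}

\begin{lemma}\label{lem:disp}
For $s\neq0$ we have $\|\chi U_0(s)\chi\|_{2d}\leq C\kappa(s)$.
\end{lemma}

\begin{proof}
On $\R^d$ the kernel of $U_0(s)$ has modulus $(2\pi|s|)^{-d/2}$. On $\Z^d$ the only entry of $\chi U_0(s)\chi$ is $\big(\frac1{2\pi}\int_0^{2\pi}e^{-2is\cos\xi}\diff\xi\big)^d$, which is $O(|s|^{-d/2})$ by van der Corput's lemma. In both cases $D=\chi U_0(s)\chi$ satisfies $\|D\|_2\leq C|s|^{-d/2}$ and $\|D\|_\op\leq1$. Hence $\|D\|_{2d}\leq\min\{\|D\|_2^{1/d},\|D\|_2\}\leq C\kappa(s)$.
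\end{proof}

\begin{lemma}\label{lem:variance}
Let $B(t)=\sum_{|n|\leq R}A_n(t)^2$. For all $t>0$ and $p\geq2d$,
\[
\|B(t)\|_p\leq CN^{1/p}\,t\,\ell(t)\qquad\text{and}\qquad\|B(t)\|_\op\leq CN\ell(t)^2 .
\]
\end{lemma}

\begin{proof}
By the definition of $A_n(t)$,
\[
B(t)=\int_0^t\!\!\int_0^tU_0(-s)\Big[\sum_{|n|\leq R}V_nU_0(s-s')V_n\Big]U_0(s')\diff s\diff s'.
\]
Split the inner sum according to the $2^d$ cosets of $2\Z^d$. Within one coset the supports of the $V_n$ are disjoint up to null sets. The corresponding sum is therefore an orthogonal direct sum of at most $N$ translates of $V_0U_0(s-s')V_0$. By Lemma~\ref{lem:disp}, the bracket has $p$-norm at most $CN^{1/p}\kappa(s-s')$, and \eqref{eq:kappa} gives the first bound.

For the second, we expand the $m$-th power of the self-adjoint operator $A_0(t)$ and use $V_0=\chi V_0\chi$, Lemma~\ref{lem:disp}, and \eqref{eq:kappa}:
\[
\|A_0(t)\|_\op^m=\|A_0(t)^m\|_\op\leq C^m\int_{[0,t]^m}\prod_{i=1}^{m-1}\kappa(s_i-s_{i+1})\diff\vec s\leq Ct\,\big(C\ell(t)\big)^{m-1}.
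\]
Taking $m$-th roots and letting $m\to\infty$ gives $\|A_0(t)\|_\op\leq C\ell(t)$. Each $A_n(t)$ is a translate of $A_0(t)$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T1}]
Let $p=\lceil5dK^2\rceil$, so that $p-2\geq2d$. The two bounds of Lemma~\ref{lem:variance} combine to give
\[
\trace B(t)^p\leq\|B(t)\|_\op^2\,\|B(t)\|_{p-2}^{p-2}\leq N^3\Big(\frac{\ell(t)}t\Big)^2\big(Ct\ell(t)\big)^p .
\]
Since $0\leq A_n(t)^2\leq B(t)$, we also have $\trace A_n(t)^{2p}<\infty$, so Theorem~\ref{thm:NCK} applies to $T_1(t)$. The factor $(\ell(t)/t)^2$ is summable over the positive integers, and we obtain
\begin{equation}\label{eq:moment}
\Expec\sum_{t=1}^\infty\bigg(\frac{\|T_1(t)\|_\op^2}{t\,\ell(t)}\bigg)^p\leq N^3(C_1p)^p .
\end{equation}
The assumptions on $K$ give $N\leq(3R)^d\leq e^{3dK^2}$. By Markov's inequality, outside an event of probability $N^3e^{-2p}\leq e^{-K^2}$,
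\[
\|T_1(t)\|_\op^2\leq e^2C_1p\,t\,\ell(t)\leq CK^2t\,\ell(t)\qquad\text{for all integers }t\geq1 .
\]
Outside an event of probability $2Ne^{-p}\leq e^{-K^2}$ we also have $\max_n|g_n|\leq\sqrt{2p}$, and hence $\|V\|_\op\leq CK$. Now \eqref{eq:T1} follows from the two inequalities
\[
\|T_1(t)\|_\op\leq t\|V\|_\op,\qquad\|T_1(t)\|_\op\leq\|T_1(\lfloor t\rfloor)\|_\op+\|V\|_\op ,
\]
used for $t\leq1$ and $t>1$ respectively.
\end{proof}

\section{From $T_1$ to $T_j$}\label{sec:Tj}

The next lemma is deterministic. It holds for any self-adjoint $H_0$ and any bounded $V$.

\begin{lemma}\label{lem:T1toTj}
Suppose that $\tau,M>0$ satisfy
\begin{equation}\label{eq:dyadic}
\sum_{k=0}^\infty2^k\|T_1(2^{-k}\tau)\|_\op^2\leq M^2 .
\end{equation}
Then $\|T_j(j\tau)\|_\op\leq(4M)^j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Since $\|T_j(t)\|_\op\leq(t\|V\|_\op)^j/j!$, the series $W(t)=\sum_{j\geq0}z^jT_j(t)$ is entire in $z$. It solves $W'(t)=zV(t)W(t)$ with $W(0)=\Id$. Moreover,
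\begin{equation}\label{eq:product}
W(s+t)=U_0(-s)W(t)U_0(s)\,W(s),
\end{equation}
because both sides, as functions of $t$, solve $Y'(t)=zV(s+t)Y(t)$ with $Y(0)=W(s)$.

Fix $z$ with $|z|=1/(2M)$. We claim that $\|W(\tau)\|_\op\leq2$. Let $E(s)=W(s)-\Id-zT_1(s)$, and let a tilde denote the conjugation $A\mapsto U_0(-s)AU_0(s)$. Then $W(2s)=\widetilde W(s)W(s)$ and $T_1(2s)=\widetilde T_1(s)+T_1(s)$, so
\[
E(2s)=\widetilde E(s)+E(s)+\big(\widetilde W(s)-\Id\big)\big(W(s)-\Id\big).
\]
Taking norms gives the doubling inequality
\[
\|E(2s)\|_\op\leq2\|E(s)\|_\op+2|z|^2\|T_1(s)\|_\op^2+2\|E(s)\|_\op^2 .
\]
In terms of $r_k=2^k\|E(2^{-k}\tau)\|_\op$, it reads
\[
r_{k-1}\leq r_k+|z|^2\,2^k\|T_1(2^{-k}\tau)\|_\op^2+2^{-k}r_k^2 .
\]
Since $E(s)=O(s^2)$ as $s\to0$, we have $r_k\to0$. Summing and using \eqref{eq:dyadic}, we get
\[
r_k\leq\frac14+\sum_{i>k}2^{-i}r_i^2\qquad\text{for all }k\geq0 .
\]
Thus $r_k\leq\frac12$ whenever $r_i\leq\frac12$ for all $i>k$. This hypothesis holds for large $k$, so it follows that $r_0\leq\frac12$. The term $k=0$ of \eqref{eq:dyadic} gives $|z|\,\|T_1(\tau)\|_\op\leq\frac12$. Hence $\|W(\tau)\|_\op\leq1+\frac12+\frac12$, as claimed.

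By \eqref{eq:product}, $\|W(j\tau)\|_\op\leq2^j$ on the circle $|z|=1/(2M)$. Cauchy's estimate for the coefficient of $z^j$ now gives $\|T_j(j\tau)\|_\op\leq2^j(2M)^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K<1$, the right side of \eqref{eq:main} exceeds $1$. So let $K\geq1$, and work on the event of Proposition~\ref{prop:T1}. For every $\tau>0$,
\[
\sum_{k=0}^\infty2^k\|T_1(2^{-k}\tau)\|_\op^2\leq CK^2\tau\sum_{k=0}^\infty\min\{2^{-k}\tau,\ell(\tau)\}\leq C_2K^2\sigma_d(\tau).
\]
Indeed, in the second sum the terms with $2^{-k}\tau\leq1$ add up to at most $2$, and there are at most $C\log(2+\tau)$ others. Lemma~\ref{lem:T1toTj} with $\tau=t/j$ shows that, for all $t>0$ and $j\geq1$,
\[
\|T_j(t)\|_\op\leq\big(16C_2K^2\sigma_d(t/j)\big)^{j/2}\leq\big(16C_2K^2\sigma_d(t)/j\big)^{j/2}.
\]
This proves \eqref{eq:main} with $C_0=17C_2$.
\end{proof}

\begin{remark}\label{rem:constant}
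The constant $C_0$ is necessary for a bound that is uniform in $R$. Take Gaussian $g_n$ on $\R^d$, and let $V_0$ be a multiple of $\chi$ so large that $\|A_0(1)\|_\op\geq3$. Condition on the moduli $|g_n|$, and let $|g_m|$ be the largest. Reversing the sign of $g_m$ preserves the conditional law and changes $T_1(1)$ by $2g_mA_m(1)$. So $\|T_1(1)\|_\op\geq3|g_m|$ with conditional probability at least $\frac12$. As $R\to\infty$, we have $|g_m|\geq\sqrt{\log R}$ with probability tending to $1$. Let $K=2\sqrt{\log R}$. Since $2\sigma_d(1)^{1/2}<3$, the event $\|T_1(1)\|_\op\geq K\sigma_d(1)^{1/2}$ has probability at least $\frac12-o(1)$, whereas $2e^{-cK^2}\to0$ for every fixed $c>0$.
\end{remark}

\appendix

\section{The noncommutative Khintchine inequality}\label{sec:NCK}

We follow the integration by parts argument presented in \cite[Section 3.1]{vH17}, which does not require finite dimension.

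\begin{proof}[Proof of Theorem~\ref{thm:NCK}]
Let $X=\sum_ng_nA_n$, $B=\sum_nA_n^2$, and $q=2p-2$. By H\"older's inequality, any product of $2p$ of the $A_n$ is trace class. The traces below are therefore polynomials in the $g_n$.

Suppose first that the $g_n$ are Gaussian. Integration by parts gives
\[
\Expec\trace X^{2p}=\sum_n\Expec g_n\trace[A_nX^{2p-1}]=\sum_n\sum_{m=0}^q\Expec\trace[A_nX^mA_nX^{q-m}].
\]
The compact self-adjoint operator $X$ has an orthonormal eigenbasis, with eigenvalues $x_i$. Let $a_{ik}$ be the entries of $A_n$ in this basis. Since $q$ is even and $|a_{ik}|=|a_{ki}|$, the weighted AM--GM inequality gives
\begin{align*}
\trace[A_nX^mA_nX^{q-m}]&=\sum_{i,k}|a_{ik}|^2x_k^mx_i^{q-m}\\
&\leq\sum_{i,k}|a_{ik}|^2\Big(\frac mq\,x_k^q+\frac{q-m}q\,x_i^q\Big)=\trace[A_n^2X^q].
\end{align*}
By the inequalities of H\"older and Jensen,
\[
\Expec\trace X^{2p}\leq(2p-1)\,\Expec\trace[BX^q]\leq(2p-1)\|B\|_p\big(\Expec\trace X^{2p}\big)^{1-1/p}.
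\]
Hence $\Expec\trace X^{2p}\leq(2p-1)^p\trace B^p$.

Now suppose that $\Expec g_n=0$ and $|g_n|\leq1$, and let $\gamma$ be a standard Gaussian. Every convex $\varphi:\R\to\R$ satisfies
\[
\Expec\varphi(g_n)\leq\tfrac12\big(\varphi(1)+\varphi(-1)\big)\leq\Expec\varphi\big(\sqrt{\pi/2}\,\gamma\big).
\]
The first inequality holds because $\varphi$ lies below its chord on $[-1,1]$. The second is Jensen's inequality, conditioned on the sign of $\gamma$. Since $\trace X^{2p}=\|X\|_{2p}^{2p}$ is convex in each $g_n$, we may replace the $g_n$ one at a time by independent copies of $\sqrt{\pi/2}\,\gamma$. The Gaussian case then gives the theorem, as $\frac\pi2(2p-1)\leq4p$.
\end{proof}

\end{document}
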